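\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}

\begin{document}
\title{On finite generalized quadrangles with a point-primitive and line-transitive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An automorphism group $G$ of a finite thick generalized quadrangle $\cS$ is known to be almost simple if it is primitive on both points and lines. We prove that transitivity on lines is enough, with exactly two exceptions: if $G$ is point-primitive and line-transitive, then either $G$ is almost simple, or $\cS$ is the quadrangle of order $(3,5)$ or the Lunelli--Sce quadrangle of order $(15,17)$. This reduces Kantor's conjecture for point-primitive groups to almost simple groups of Lie type. With no hypothesis on lines, we show that the socle of a point-primitive group of product action type has only two simple factors.

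\medskip
\noindent Keywords: generalized quadrangle; point-primitive; line-transitive; O'Nan--Scott theorem; Kantor's conjecture
\end{abstract}

\section{Introduction}

A finite \emph{generalized quadrangle} of \emph{order} $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines through each point, whose incidence graph has diameter $4$ and girth $8$. It is \emph{thick} if $s,t\ge2$. A \emph{flag} is a point together with a line through it. Our reference for the basic theory is \cite{PT}.

The classical quadrangles come from the groups $\mathrm{PSp}(4,q)$, $\PSU(4,q)$ and $\PSU(5,q)$, which are transitive on their flags. Kantor \cite{Kantor} conjectured that, up to duality, there are just two further flag-transitive examples: the unique quadrangle of order $(3,5)$, and the quadrangle of order $(15,17)$ built from the Lunelli--Sce hyperoval. The automorphism groups of these two are affine groups, primitive on points and imprimitive on lines.

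Most work on the problem assumes primitivity on both points and lines. Bamberg, Giudici, Morris, Royle and Spiga \cite{BGMRS} proved that the group is then almost simple. Feng and Lu \cite{FL} dealt with the socle $\PSL(2,q)$, and other groups of small rank are treated in \cite{ABG,Aru,LZZ,OL}. Recently Burness, Feng and Lu \cite{BFL} proved that a quadrangle with a flag-transitive group that is primitive on points and on lines is classical. They name the removal of line-primitivity as a next problem; it is here that the two exceptional quadrangles enter.

Without line-primitivity, the reduction to almost simple groups has been missing. The O'Nan--Scott theorem divides the primitive groups into the types HA, HS, HC, AS, SD, CD, PA and TW. For line-transitive groups, the quadrangles with type HA on points were determined in \cite{BGPP}, and the types HS and HC were excluded in \cite{BPP17}. With no assumption on lines, Bamberg, Popiel and Praeger \cite{BPP19} excluded HC and restricted the other non-affine types, and Di and Feng \cite{DF} excluded HS and further restricted SD and CD. These papers leave infinitely many groups of each of the types SD, CD, PA and TW. We eliminate all four for line-transitive groups.

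\begin{thm}\label{main}
Let $G$ be an automorphism group of a finite thick generalized quadrangle $\cS$, primitive on points and transitive on lines. Then either $G$ is almost simple, or $G$ is affine and $\cS$ is the quadrangle of order $(3,5)$ or the Lunelli--Sce quadrangle of order $(15,17)$.
\end{thm}

For flag-transitive point-primitive groups, an alternating socle gives only the classical quadrangle of order $(2,2)$ by \cite[Theorem 1.2(b)]{BGMRS}, and a sporadic socle is impossible by \cite{BE}. With \cite[Theorem 1]{BFL} we obtain the following.

\begin{corollary}
If a counterexample to Kantor's conjecture has a flag-transitive and point-primitive automorphism group $G$, then $G$ is almost simple of Lie type and is imprimitive on lines.
\end{corollary}

Part of the proof needs no hypothesis on lines.

\begin{thm}\label{product}
Let $G$ be an automorphism group of a finite thick generalized quadrangle of order $(s,t)$, primitive on points of type PA or CD. Then $G$ has type PA and its socle has exactly two simple factors. Moreover, $s+t$ divides $st+1$ and $s+1$ divides $t-1$.
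\end{thm}

We do not treat the almost simple groups, so Kantor's conjecture is not settled here even for point-primitive groups. Our arguments for the types TW and SD, and for type PA with two factors, do need line-transitivity.

In all four types we show that every prime dividing the number of points divides $s+t$. A $2$-adic argument or a divisibility argument then gives $\gcd(s+1,t+1)=2$ in nearly all cases. This forces the stabilizer of a line in the socle to have at most two orbits on that line, and we show that the socle has no such subgroup. The study of coordinates of collinear points comes from \cite[Section 4]{BGMRS}, and the use of fixed substructures follows \cite{BPP19,DF}. Lemma \ref{good} refines Benson's theorem; for related character arguments see \cite{Ott}. Lemma \ref{twoadic} is in the spirit of Lander's lattice methods \cite{Lander}, and Lemma \ref{partition} is a standard eigenvalue estimate, cf.\ \cite{Haemers}.

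Section 2 collects facts on quadrangles, primitive groups and simple groups. Section 3 develops the consequences of the incidence matrix that we need. Theorems \ref{main} and \ref{product} are proved in Section 4.

\section{Preliminaries}

\subsection{Generalized quadrangles}

Throughout, $\cS=(\cP,\cL)$ is a finite thick generalized quadrangle of order $(s,t)$. We regard lines as sets of points, and write $x\sim y$ if $x,y$ are distinct and collinear. Pairwise collinear points lie on one line. We put
\[
v=|\cP|=(s+1)(st+1),\qquad n=s+t,\qquad \mu=\frac{(s+1)(t+1)}{n},
\]
and recall that $|\cL|=(t+1)(st+1)$. For a prime $r$, the $r$-part of a positive integer $z$ is written $z_r$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] We have $s\le t^2$ and $t\le s^2$. The number $v$ is greater than $(s+1)^2$ and $(t+1)^2$, and less than $(s+1)^4$, $(t+1)^5$ and $(s+1)^2(t+1)$.
\item[(ii)] Suppose that $st+1=nm$ for an integer $m$. Then $1<m<\min\{s,t\}$, $\mu=m+1$, $(s-m)(t-m)=m^2-1$ and $v<\mu^5$.
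\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) consists of Higman's inequalities \cite[1.2.3]{PT} and their immediate consequences. The first three claims of (ii) are direct calculations. They give $s+1\le m^2+m$ and $n\le m^2+2m$, so $v=(s+1)nm<(m+1)^5$.
\end{proof}

A \emph{grid} consists of two classes of lines, each line meeting every line of the other class in one point, together with these points. Its dual is a \emph{dual grid}. The collinearity graph of a dual grid is complete bipartite, and each of its lines has two points.

\begin{lemma}\label{fixed}
Let $U$ be a group of automorphisms of $\cS$ whose fixed points include two collinear points but do not all lie on a line. Suppose that the normalizer of $U$ in $\mathrm{Aut}(\cS)$ fixes no point. Then the fixed points and lines of $U$ form a grid, a dual grid or a thick subquadrangle.
\end{lemma}
\begin{proof}
By \cite[2.3.1, 2.4.1]{PT}, the only other possibility is that some fixed point is collinear with all the others. Such a point is unique, so the normalizer would fix it.
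\end{proof}

\begin{lemma}\label{chain}
Let $\cS'$ be a proper thick subquadrangle of $\cS$, of order $(s',t')$ and with $v'$ points.
\begin{enumerate}
\item[(i)] Either $s=s'$ or $s\ge s't'$. Dually, either $t=t'$ or $t\ge s't'$.
\item[(ii)] If a subquadrangle lies strictly between $\cS'$ and $\cS$, then $v>v'^2$, unless $(s',t')=(2,2)$ and $s=4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \cite[2.2.1]{PT}. For (ii), let the intermediate subquadrangle have order $(s'',t'')$. By \cite[2.2.2(vi)]{PT} and its dual, $s>s'$ and $t>t'$. Put $p=s't'\ge4$. We have $v'^2<4s'^2p^2$ and $v>s^2t$, and we apply (i) to both inclusions.

Suppose that $s>s''$. If $t''>t'$, then $s\ge s'p$ and $t\ge p$. If $t''=t'$, then $s''\ge p$ and $s,t\ge pt'$. In both cases $s^2t\ge4s'^2p^2$, using $s'\le t'^2$ in the second.

Suppose that $s=s''$, so that $s\ge p$ and $t\ge st''$. If $t''>t'$, then $s^2t\ge p^4\ge4s'^2p^2$. If $t''=t'$, then $p\le s\le t'^2$, so $s'\le t'$, and $v\ge(p+1)(p^2t'+1)$. This exceeds $(s'+1)^2(p+1)^2$ when $t'\ge3$. When $t'=2$ we have $s'=2$ and $s=4$.
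\end{proof}

\begin{lemma}[\cite{DWT}]\label{abelian}
If an abelian group acts regularly on the points of a finite thick generalized quadrangle, then the number of points is a power of $2$.
\end{lemma}

\subsection{Primitive groups and simple groups}\label{types}

We use the following descriptions of a primitive group $G$ on $\cP$ with socle $N$; see \cite[Chapter 4]{DM} and \cite[Section 2]{BGMRS}. Here $x\in\cP$, and $T$ is a nonabelian simple group. In each case $G$ permutes the displayed factors of $N$ transitively.
\begin{itemize}
\item \emph{Types PA and CD.} Here $\cP=\Delta^k$ with $k\ge2$, and $G\le H\wr\mathrm S_k$, where $H$ is the primitive group induced on a coordinate. We have $N=N_1\times\dots\times N_k$ with $N_i\cong\mathrm{soc}(H)$. In type PA, $\mathrm{soc}(H)=T$. In type CD, $\mathrm{soc}(H)=T^j$ with $j\ge2$, and its point stabilizer is a full diagonal subgroup. In both types a point stabilizer in $\mathrm{soc}(H)$ is nontrivial and self-normalizing, so it fixes only one point of $\Delta$. As $\mathrm{soc}(H)$ is not a Frobenius group, some nonidentity element of it fixes two points.
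\item \emph{Type TW.} The group $N=T_1\times\dots\times T_k\cong T^k$ is regular, $k\ge6$, and the normalizer of $T_1$ in $G_x$ induces all inner automorphisms of $T_1$.
\item \emph{Type SD.} Here $N=T_1\times\dots\times T_k\cong T^k$ with $k\ge2$, and $N_x=\{(g,\dots,g):g\in T\}$.
\end{itemize}

The next lemma depends on the classification of finite simple groups.

\begin{lemma}\label{simple}
Let $T$ be a nonabelian finite simple group.
\begin{enumerate}
\item[(i)] We have $|T|>2|T|_2^{\,2}$, and $|T|>4|T|_2^{\,2}$ unless $T$ is $\mathrm A_5$ or $\PSL(2,7)$.
\item[(ii)] If $|\Out(T)|\ge9$ and $|T|<224\,|\Out(T)|^{9/2}$, then $T$ is $\PSL(3,4)$ or $\PSU(3,8)$. For these groups $|\Out(T)|$ is $12$ and $18$ respectively.
\item[(iii)] Let $T$ be the socle of an almost simple primitive group, with point stabilizer $T_\alpha$. If $4$ does not divide $|T_\alpha|$, then $T_\alpha$ contains a nontrivial Sylow subgroup of $T$.
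\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are read off from the orders of $T$ and $\Out(T)$ in \cite[Tables 5.1.A--C]{KL}. The closest group failing the inequality in (ii) is $\PSL(2,3^5)$, of order $7174332>224\cdot10^{9/2}$.

In (iii), $T_\alpha$ has a normal $2$-complement. Hence the point stabilizer of the primitive group is soluble, and is listed in \cite[Tables 14--20]{LZ}. In the entries with $4\nmid|T_\alpha|$, the group $T_\alpha$ is a Borel subgroup, the normalizer of a maximal torus, or a Sylow normalizer in an alternating or sporadic group. By inspection each contains a nontrivial Sylow subgroup of $T$.
\end{proof}

\section{Anisotropic automorphisms and line stabilizers}

Let $A$ be the point-line incidence matrix of $\cS$, and let $J$ denote an all-one matrix of any size. Then $AA^\top A=nA+J$. The matrices $Y=AA^\top$ and $A^\top A$ have the simple eigenvalue $(s+1)(t+1)$, and their other eigenvalues are $n$ and $0$.

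For an automorphism $g$, let $\alpha_0(g)$ be the number of its fixed points, and let $\alpha_1(g)$ be the number of points $x$ with $x\sim x^g$. Put
\[
\psi(g)=\tr(gY)=(t+1)\alpha_0(g)+\alpha_1(g).
\]
This also equals $\tr(gA^\top A)$, so $\psi(g)$ is unchanged by duality. Benson's theorem \cite[1.9.1]{PT} says that $\psi(g)\equiv st+1\pmod n$. We call $g$ \emph{anisotropic} if $\psi(g)=0$, cf.\ \cite{PTV}. Such an element fixes no point and no line, and its existence implies that $n$ divides $st+1$.

\begin{lemma}\label{good}
Let $g$ be an automorphism of prime order $r$, where $r\nmid n$. If $g$ fixes no point, or if $g$ fixes no line, then $\psi(g)$ is $st+1$ or $(s+1)(t+1)$.
\end{lemma}
\begin{proof}
By duality we may assume that $g$ fixes no point, so that $r$ divides $v$. Since $(s+1)(t+1)=st+1+n$, the prime $r$ divides exactly one of $st+1$ and $s+1$. In these two cases put
\[
F=\frac1n\Big(Y-\frac{1}{s+1}J\Big)\qquad\text{and}\qquad F=\frac1n\Big(Y-\frac{t+1}{st+1}J\Big)
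\]
respectively. Then $F$ is an idempotent matrix over the $r$-adic integers $\Z_r$ that commutes with $g$. Its image is a direct summand of the free $\Z_r\langle g\rangle$-module $\Z_r^{\cP}$, and is therefore free. Thus $\tr(gF)=0$, and the claim follows from $\tr(gJ)=v$.
\end{proof}

\begin{lemma}\label{twoadic}
If $\cS$ has an anisotropic involution, then $4$ divides $n$.
\end{lemma}
\begin{proof}
The number $n$ divides $st+1$ and is even by Lemma \ref{good}, so $s$ and $t$ are odd. Suppose that $n\equiv2\pmod4$. Then $s\equiv t\pmod 4$ and $st+1\equiv2\pmod4$.

Write $\rk$ for the rank modulo $2$. We claim that a matrix $B$ of rank $f$ over the $2$-adic integers $\Z_2$ with $BB^\top B=nB$ satisfies
\begin{equation}\label{rank}
f=2\rk(B)-\rk(BB^\top)-\rk(B^\top B).
\end{equation}
Let $\Lambda$ and $\Lambda'$ be the lattices of integral vectors in the column spaces of $B$ and $B^\top$ over $\mathbb Q_2$, with the standard bilinear forms. The orthogonal projections onto these spaces are $BB^\top/n$ and $B^\top B/n$. They map the standard lattices onto the dual lattices $\Lambda^*$ and $\Lambda'^*$. Hence the discriminants of $\Lambda$ and $\Lambda'$ have valuations $\rk(BB^\top)$ and $\rk(B^\top B)$.

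The matrix $B$ maps $\Lambda'^*$ bijectively onto the lattice $\Lambda_0$ spanned by the columns of $B$, and multiplies the form by $n$. Since $n\Lambda\subseteq\Lambda_0\subseteq\Lambda$, the nonzero elementary divisors of $B$ are $1$ or $2$, and $[\Lambda:\Lambda_0]=2^{f-\rk(B)}$. Computing the valuation of the discriminant of $\Lambda_0$ in two ways gives
\[
f-\rk(B^\top B)=2(f-\rk(B))+\rk(BB^\top),
\]
which is \eqref{rank}.

Now order the points and lines so that the involution interchanges the two halves of each list. Then $A=\left(\begin{smallmatrix}A_1&A_2\\A_2&A_1\end{smallmatrix}\right)$. Put $B_\pm=A_1\pm A_2$ and $B=B_+-\frac{2}{st+1}J$, and note that $\frac2{st+1}$ is a unit of $\Z_2$. The matrices $B_+$ and $B_-$ describe $A$ on the invariant and the anti-invariant vectors, and $B$ is $B_+$ with its part on the constant vectors removed. Thus \eqref{rank} applies to both $B$ and $B_-$, and
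\[
BB^\top=B_+B_+^\top-\tfrac{2(t+1)}{st+1}J,\qquad B^\top B=B_+^\top B_+-\tfrac{2(s+1)}{st+1}J .
\]
No line contains a point and its image, so $B_+B_+^\top$ and $B_-B_-^\top$ have the same trace. The ranks of $B_-$ and $B$ are $\tr(B_-B_-^\top)/n$ and $\tr(BB^\top)/n$, so they differ by $\mu$. On the other hand, modulo $2$ we have $BB^\top\equiv B_-B_-^\top$, $B^\top B\equiv B_-^\top B_-$ and $B\equiv B_-+J$. Now \eqref{rank} gives $\mu\le2$, contrary to Lemma \ref{basic}(ii).
\end{proof}

\begin{lemma}\label{partition}
Suppose that $\cP$ is partitioned into $D$ classes of equal size, and let $u(\ell)$ be the number of classes that meet the line $\ell$. Then the average over all lines of the nonnegative quantity $1/u(\ell)-1/D$ is at most $1/\mu$.
\end{lemma}
\begin{proof}
For a class $X$ with characteristic vector $\chi$, we have
\[
\sum_{\ell}|\ell\cap X|^2=\chi^\top Y\chi\le n|X|+(s+1)(t+1)|X|/D .
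\]
Sum over $X$, use $\sum_X|\ell\cap X|^2\ge(s+1)^2/u(\ell)$, and divide by $|\cL|(s+1)^2=v(s+1)(t+1)$.
\end{proof}

We call an automorphism $g$ \emph{sliding} if $x\sim x^g$ for every point $x$.

\begin{lemma}\label{sliding}
\begin{enumerate}
\item[(i)] A sliding automorphism $g$ fixes the line through $x$ and $x^g$, for every point $x$. Its fixed lines partition $\cP$.
\item[(ii)] Let $V$ be a group of automorphisms that is semiregular on points. Let $V_1,\dots,V_u$ be the stabilizers in $V$ of distinct lines through a point $x$. Then the $V_i$ intersect pairwise trivially, and $|V|\ge|V_1|\big(1+\sum_{i\ge2}(|V_i|-1)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\ell$ be that line, and take a third point $y$ on it. If $\ell^g\ne\ell$, then $y,x^g,y^g$ form a triangle. Two fixed lines cannot meet, since $g$ fixes no point.

(ii) An element of $V_i\cap V_j$ with $i\neq j$ fixes $x$, so it is trivial. Suppose that $g''=gg'$ with nonidentity elements $g\in V_1$, $g'\in V_i$, $g''\in V_j$, where $1,i,j$ are distinct. Then $x,x^{g'},x^{g''}$ form a triangle. Hence $V_1$ and the cosets $V_1g'$, for $1\ne g'\in V_i$ and $i\ge2$, are all distinct.
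\end{proof}

We shall repeatedly meet the following condition on the parameters:
\begin{equation}\label{star}
n\mid st+1,\qquad 4\mid n,\qquad\text{every prime divisor of $v$ divides $n$.}
\end{equation}
It implies that $s,t$ are odd and that $\gcd(s+1,t+1)=2$, because $n\equiv-2$ modulo this greatest common divisor. When $s,t$ are odd we write $\sigma=(s+1)/2$ and $\tau=(t+1)/2$.

\begin{lemma}\label{orbits}
Let $G$ be line-transitive, and let $N$ be a point-transitive normal subgroup with $e$ orbits on lines. Let $(x,\ell)$ be a flag.
\begin{enumerate}
\item[(i)] If $N_\ell$ has $h$ orbits on $\ell$, all of the same length, then $N_x$ has $eh$ orbits on the lines through $x$, all of the same length.
\item[(ii)] If $\gcd(s+1,t+1)=2$, then the hypothesis of (i) holds with $h\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|N_\ell|/|N_x|=ev/|\cL|=e(s+1)/(t+1)$. Thus every flag satisfies
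\[
(t+1)[N_\ell:N_{x,\ell}]=e(s+1)[N_x:N_{x,\ell}].
\]
This gives (i), since the hypothesis then holds for every line. In (ii) it shows that $\sigma$ divides the length of each orbit of $N_\ell$ on $\ell$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G$ be a point-primitive automorphism group of $\cS$ with socle $N$, and fix a point $x$. We use the notation of Section \ref{types}, and treat the types PA and CD, then TW, then SD.

\subsection{The types PA and CD}

In this subsection we do not assume line-transitivity until Lemma \ref{PAfinal}. Put $\delta=|\Delta|$ and $\widehat N_i=\prod_{j\ne i}N_j$. Let $M_i\ge N_i$ consist of the elements of $G$ that act on the $i$th coordinate only. Then $M=M_1\times\dots\times M_k$ is normal in $G$. Put $\rho=|(M_1)_x|$, so that $|M_1|=\delta\rho$ and $|M_x|=\rho^k$. By Lemma \ref{basic}(i),
\begin{equation}\label{big}
\delta^{k-1}\ge\sqrt v>\max\{s+1,t+1\}.
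\end{equation}

\begin{lemma}\label{hamming}
Collinear points differ in every coordinate.
\end{lemma}
\begin{proof}
Let $X$ be the set of points with the same first coordinate as $x$. It is the set of fixed points of $R=(N_1)_x$, and $\widehat N_1$ centralizes $R$ and is transitive on $X$. If the lemma is false, then $X$ contains two collinear points. By \eqref{big} and Lemma \ref{fixed}, the fixed structure of $R$ is a grid, a dual grid or a thick subquadrangle. It is not a dual grid, since the perfect group $\widehat N_1$ would preserve its two parts.

Suppose that it is a grid, with lines $\ell,\ell'$ through $x$, and put $K=N_\ell$ and $K'=N_{\ell'}$. The group $\widehat N_1$ preserves the two classes of lines. Hence $N_x=K\cap K'$ and $\widehat N_1=(K\cap\widehat N_1)(K'\cap\widehat N_1)$. The second coordinate gives a grid in the same way. Its two lines through $x$ are fixed by $N_x\ge R$, so they are $\ell$ and $\ell'$. Therefore $\widehat N_2\subseteq KK'$, and
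\[
N=\widehat N_1\widehat N_2\subseteq\widehat N_1KK'=K\widehat N_1K'=KK' .
\]
It follows that $v=[K:N_x][K':N_x]\le(s+1)^2$, a contradiction.

Thus $X$ is a thick subquadrangle. Choose $1\ne g\in R$ fixing two points of $\Delta$. Its fixed structure is a subquadrangle strictly between $X$ and $\cS$. Since $v\le|X|^2$, Lemma \ref{chain}(ii) shows that $X$ has order $(2,2)$ and $s=4$. Then $\delta=15$, $k=2$, and $T$ embeds in $\mathrm S_6$, the automorphism group of $X$. As $R$ is self-normalizing of index $15$, we have $T=\mathrm A_6$, and the orbits of $R$ on $\Delta$ have lengths $1,6,8$. But $R$ preserves the set of two points outside $X$ on any line of $X$. This is a contradiction.
\end{proof}

\begin{lemma}\label{semiregular}
Each $M_i$ is semiregular on lines. The stabilizer in $M$ of two collinear points is trivial, and each line stabilizer $M_\ell$ embeds in $M_1$.
\end{lemma}
\begin{proof}
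Suppose that $1\ne g\in M_1$ fixes a line $\ell$. By Lemma \ref{hamming}, it fixes $\ell$ pointwise. It also fixes the $\delta^{k-1}$ points that share their first coordinate with a given point of $\ell$, and these are pairwise noncollinear. Since $N_2$ centralizes $g$ and fixes no point, Lemma \ref{fixed} applies.

The fixed structure of $g$ is not a dual grid, as it contains $\ell$. A grid has at most $s+1$ pairwise noncollinear points. A proper thick subquadrangle of order $(s,t')$ has at most $st'+1\le t+1$ such points, by Lemma \ref{chain}(i). Both bounds contradict \eqref{big}.

If an element of $M$ fixes two collinear points, then so does each of its components, and these are therefore trivial. An element of $M_\ell$ with trivial first component fixes $\ell$ pointwise by Lemma \ref{hamming}, so it is trivial.
\end{proof}

\begin{lemma}\label{PAparam}
Condition \eqref{star} holds, $\rho$ divides $s-1$ and $t+1$, and $4$ divides $\rho$. In type PA we have $|(N_1)_x|\ge12$. The group $M_x$ is semiregular on the lines through $x$.
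\end{lemma}
\begin{proof}
For $g\in N_1$ we have $\alpha_1(g)=0$, and $\alpha_0(g)$ is a multiple of $\delta^{k-1}$. An element of $N_1$ with no fixed point on $\Delta$ is thus anisotropic, so $n\mid st+1$. Suppose that a prime $r$ divides $v$ but not $n$, and take $g\in N_1$ of order $r$. It fixes no line, so Lemma \ref{good} gives $0<\alpha_0(g)\le s+1$. This contradicts \eqref{big}.

Let $Y_0$ be the matrix of $Y$ on the space of $M_1$-invariant vectors. It is indexed by the $\delta^{k-1}$ orbits of $M_1$ on points. For orbits $O,O'$ and a point $y\in O$, its $(O,O')$-entry counts the flags $(z,\ell)$ with $z\in O'$ and $y\in\ell$. The group $(M_1)_y$ acts semiregularly on these flags, so every entry is divisible by $\rho$. The diagonal entries equal $t+1$. By \eqref{big}, the trace exceeds $(s+1)(t+1)$, so $n$ is an eigenvalue of $Y_0$. Hence $n/\rho$ is an algebraic integer. Thus $\rho$ divides $n$ and $t+1$, and so it divides $s-1$.

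In type CD, $|T|$ divides $\rho$. In type PA, every prime divisor of $\rho$ divides $n$, and hence divides $\delta$. So $(N_1)_x$ contains no nontrivial Sylow subgroup of $N_1$, and its order is divisible by $4$ by Lemma \ref{simple}(iii). Being self-normalizing, it is not a $2$-group, so its order is at least $12$. In both types $4\mid\rho$, and \eqref{star} follows.

Finally, let $g\in M_x$ have prime order $r$. Then $s\equiv1\pmod r$. If $g$ fixed a line through $x$, it would fix a second point of that line, contrary to Lemma \ref{semiregular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Since $4\mid\rho\mid s-1$, the number $\sigma$ is odd, greater than $1$ and prime to $\rho$. In type CD every prime divisor of $v$ divides $\rho$, so this type is impossible.

Let $r$ be a prime divisor of $\sigma$. Then $r\nmid t+1$, so a Sylow $r$-subgroup of $M$ has an orbit on lines of length dividing $(st+1)_r$. As $v$ divides $|M|$, some $|M_\ell|$ is divisible by $\sigma_r$. By Lemma \ref{semiregular}, $\sigma_r$ divides $\delta\rho$. Hence $\sigma\mid\delta$. As $\delta$ is even, we have $\delta=(s+1)y$ for an integer $y$, and
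\[
st+1=(s+1)^{k-1}y^k .
\]
It follows that $t=1+(c-1)(s+1)$ for an integer $c$, and $2\le c\le s$ by Lemma \ref{basic}(i). Then $st+1=(s+1)(sc-s+1)$. If $k\ge3$, then $s+1$ divides $sc-s+1$, which forces $c=2$ and $t=s+2$. But then $\rho$ divides $4$, a contradiction. Therefore $k=2$.
\end{proof}

\begin{lemma}\label{PAfinal}
If $G$ is line-transitive, then it does not have type PA or CD.
\end{lemma}
\begin{proof}
We keep the notation of the preceding proof, with $k=2$. We have $n=(s+1)c$, so $c$ is even and $\rho\mid2c$. From $n\mid st+1$ we get $c\mid s-1$. Write $s-1=ac$ and $2c=\nu\rho$, so that $c\ge6\nu$. With $m=(st+1)/n=\mu-1$, we find
\[
m=a(c-1)+1,\qquad y^2=cm,\qquad s+1=\mu+a,\qquad t+1=c\mu .
\]

Put $\omega=[H:M_2]$, which divides $|\Out(T)|$. The subgroup of index $2$ in $G$ that fixes both coordinates maps onto $H$ with kernel $M_1$, so $[G:M]=2\omega$. By Lemma \ref{orbits} applied to $M$, and Lemma \ref{PAparam}, we have $t+1=\lambda\rho^2$, where $\lambda=eh$ divides $4\omega$. Thus
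\begin{equation}\label{lam}
c\mu=\lambda\rho^2,\qquad \nu\mu=2\lambda\rho,\qquad \nu^2\mu=4\lambda c .
\end{equation}

Suppose that $a=1$. Then $\mu=s$ is odd and prime to $\rho$, so $s\mid\omega$. As $\rho\mid s-1$, we get $\omega\ge13$ and $|T|\le\delta\rho=(s^2-1)\rho<\omega^3$. This contradicts Lemma \ref{simple}(ii), since both groups listed there have order greater than $18^3$.

Suppose that $a=2$. Then $m=2c-1$ is prime to $c$, so it is a square. But $m\equiv3\pmod4$.

Hence $a\ge3$. Put $j=a\nu^2-4\lambda$. The last equation of \eqref{lam} gives $jc=(a-2)\nu^2>0$ and
\begin{equation}\label{jeq}
4\lambda=2\nu^2+j(c-1)\ge2\nu^2+c-1 .
\end{equation}

We claim that either $\nu\ge7$, or $\nu=6$ and $\lambda$ is odd. Recall that $4\mid\rho$.
\begin{enumerate}
\item[(1)] If $m$ is even, then $\mu$ is odd, and $8\mid\nu$ by \eqref{lam}.
\item[(2)] If $m\equiv1\pmod4$, then $\mu_2=2$, so $\nu_2=\lambda_2\rho_2$ and $c_2=\lambda_2\rho_2^2/2$. As $cm$ is a square, so is $c_2$. Hence $\lambda$ is even and $8\mid\nu$.
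\item[(3)] Let $m\equiv3\pmod4$. A prime dividing $m$ to an odd power divides $c$ but not $\mu$, so it divides $\nu$ by \eqref{lam}. If $\nu\le6$, then $m$ is three times an odd square and $3\mid\nu$. Then $\mu_2=4$ and $\nu_2=\lambda_2\rho_2/2$, so $\nu=6$ and $\lambda$ is odd.
\end{enumerate}
This proves the claim.

We have $s+1<\mu c/(c-1)$, $y<\sqrt{c\mu}$, $\mu=4\lambda c/\nu^2$ and $c<4\lambda$. Therefore
\[
|T|\le(s+1)y\rho<\frac{2c}{c-1}\cdot\frac{(4\lambda)^{9/2}}{\nu^4}.
\]
If $\nu\ge7$, then $c\ge42$, and $\lambda\ge35$ by \eqref{jeq}. Since $\lambda\le4\omega$, we get $\omega\ge9$ and $|T|<224\,\omega^{9/2}$. If $\nu=6$, then $\lambda\mid\omega$ and $\lambda\ge27$, and the same two inequalities hold. By Lemma \ref{simple}(ii), $T$ is $\PSL(3,4)$ or $\PSU(3,8)$. In particular $\omega\le18$, so $\nu\ge7$.

Now $\delta>3c^2$ gives $|T|>12\cdot3\cdot42^2>|\PSL(3,4)|$, so $T=\PSU(3,8)$. By \eqref{jeq} we have $c\le191$, and so $\rho<55$. However, in a primitive almost simple group with this socle, a point stabilizer meets the socle in a group of order at least $57$, by \cite[Tables 8.5 and 8.6]{BHR}. This contradiction completes the proof.
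\end{proof}

\subsection{The type TW}

\begin{lemma}\label{TW}
If $G$ is line-transitive, then it does not have type TW.
\end{lemma}
\begin{proof}
Suppose otherwise, so that $v=|T|^k$ with $k\ge6$. The set $\{g\in T_1:x\sim x^g\}$ is invariant under the normalizer of $T_1$ in $G_x$, so it is a union of conjugacy classes of $T_1$. Since $N$ is transitive, every nonidentity element of $T_1$ is either sliding or anisotropic.

Suppose that $T_1$ has a sliding element. By Lemma \ref{sliding}(i) and line-transitivity, each line has a nontrivial stabilizer in some $T_i$. For a given $i$, at most $|T|/3$ lines through $x$ have this property. If one of these stabilizers has order at least $3$, this follows from Lemma \ref{sliding}(ii). Otherwise the stabilizers are generated by distinct involutions. The number of involutions of $T$ is at most the sum of the degrees of its nontrivial irreducible characters, which is less than $|T|/3$ because each such degree is at least $3$. We conclude that $|T|^k<(t+1)^5\le(k|T|/3)^5$, which is false for $k\ge6$ and $|T|\ge60$.

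Thus all nonidentity elements of $T_1$ are anisotropic, and \eqref{star} holds by Lemmas \ref{good} and \ref{twoadic}. Let $\ell$ be a line and $K=N_\ell$. By Lemma \ref{orbits}, $K$ has $h\le2$ orbits on $\ell$, and $|K|=(s+1)/h$. Let $K_i$ be the projection of $K$ to $T_i$, and let $\kappa$ be the number of $i$ with $K_i\ne T_i$. This number does not depend on $\ell$.

The orbits of $\prod_{j\ne i}T_j$ partition $\cP$ into $|T|$ classes. If $K_i\ne T_i$, then $\ell$ meets at most $2|K_i|\le2|T|/5$ of them. Applying Lemma \ref{partition} for each $i$ and averaging, we obtain
\begin{equation}\label{kappa}
\frac1\mu\ge\frac\kappa k\cdot\frac{3}{2|T|}.
\end{equation}
If $\kappa=k$, then $v<\mu^5<|T|^5$, a contradiction. So $\kappa<k$, and $|T|$ divides $s+1$. Then $\tau$ is prime to $v$, and hence to $n$. As $n$ divides $(s+1)(t+1)$, it divides $2(s+1)$. Therefore $t=s+2$, $v=(s+1)^3$, and
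\[
\mu=\tfrac12(s+3)>\tfrac12|T|^{k/3}>k|T| .
\]
Now \eqref{kappa} forces $\kappa=0$.

By Scott's lemma, the subdirect product $K$ is a direct product of $c$ full diagonal subgroups, whose supports partition $\{1,\dots,k\}$. From $(h|T|^c)^3=|T|^k$ we get $h=1$ and $k=3c$. By convexity, at least $k$ of the $\binom k2$ pairs $\{i,j\}$ lie inside a support. For each pair $\{i,j\}$, the orbits of the product of the other $k-2$ factors form a partition with $|T|^2$ classes. If the pair lies inside a support, then $\ell$ meets only $|T|$ of these classes. Averaging Lemma \ref{partition} over all pairs gives
\[
\frac1\mu\ge\frac2{k-1}\Big(\frac1{|T|}-\frac1{|T|^2}\Big)>\frac1{k|T|},
\]
a contradiction.
\end{proof}

\subsection{The type SD}

Suppose that $G$ is line-transitive of type SD. If $k=2$, then $N$ is itself primitive of type HS, which is impossible by \cite[Theorem 1.1]{DF}. So $k\ge3$, and $v=|T|^{k-1}$.

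For $U\le T$ let $U^*$ be the diagonal copy of $U$ in $N_x$. The fixed points of $U^*$ form a regular orbit of $C_T(U)^{k-1}\times1$. For a line $\ell$ through $x$, write $K=N_\ell$ and $K_x=C^*$.

Each $T_i$ is semiregular on points and centralizes the regular subgroup $\widehat T_i=\prod_{j\ne i}T_j$. Hence each nonidentity element of $T_i$ is sliding or anisotropic. If $1\ne g\in K\cap T_i$, then $g$ is sliding. Its fixed lines partition $\cP$ and are permuted by $\widehat T_i$, so $K\cap\widehat T_i$ is transitive on $\ell$. This shows:
\begin{equation}\label{slideK}
\text{if $K\cap T_i\ne1$, then $K$ is transitive on $\ell$ and projects onto $C$ in $T_i$.}
\end{equation}

\begin{lemma}\label{SDparam}
The number $n$ divides $st+1$, and every prime divisor of $v$ divides $n$. The group $K$ has $h\le2$ orbits on $\ell$, of equal length, and $t+1=eh[T:C]$, where $e$ is the number of orbits of $N$ on lines. Moreover, either $\gcd(s+1,t+1)=2$, or $h=1$ and $[T:C]$ is odd.
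\end{lemma}
\begin{proof}
Nonidentity elements of $T_1$ have $\psi\in\{0,v\}$, so Lemma \ref{good} shows that every prime divisor of $|T|$ divides $n$. If all these elements were sliding, then $x^{T_1}$ would lie on a line fixed by $T_1$. Every line would then be fixed by some $T_i$, giving $t+1\le k$ and $|T|^{k-1}<k^5$, which is false. So $T_1$ has an anisotropic element, and $n\mid st+1$.

If $T_1$ has an anisotropic involution, then \eqref{star} holds by Lemma \ref{twoadic}, and we apply Lemma \ref{orbits}. Otherwise take an involution $z\in T_1$ that is central in a Sylow $2$-subgroup, and let $\ell$ be the line through $x$ and $x^z$. Then $h=1$ by \eqref{slideK}, and $C\ge C_T(z)$ has odd index. By Lemma \ref{orbits}(i), the claims hold for every flag.
\end{proof}

In particular $n$ is even, and $s,t$ are odd. As before, put $m=(st+1)/n$.

\begin{lemma}\label{SDtwo}
The number $s+1$ is a power of $2$.
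\end{lemma}
\begin{proof}
Suppose that an odd prime $r$ divides $s+1$. Then $r\mid n$, so $r\nmid t+1$. Fix a Sylow $r$-subgroup $U$ of $T$, and put $W=UC_T(U)$. The group $C_T(W)$ is abelian and contains $Z(U)$.

Each orbit of $N_x$ on the lines through $x$ has length prime to $r$, so it contains a line $\ell$ fixed by $U^*$. Let $Q$ be a Sylow $r$-subgroup of $K=N_\ell$ containing $U^*$. Its projections are $r$-groups containing $U$, so $Q\le U^k$. Also $Q>U^*$, since $r$ divides $[K:K_x]=(s+1)/h$. Hence $U^*$ fixes at least $r$ points of the orbit $x^Q\subseteq\ell$. These points lie in the orbit of $x$ under $Z(U)^k$, so $W^*$ fixes them too.

An abelian group of order divisible by $r$ is regular on the fixed points of $W^*$. By Lemmas \ref{fixed} and \ref{abelian}, these points lie on a line or form a grid. So at most two lines $\ell$ arise in this way, and $eh\le2$. Thus $[T:C]$ is $\tau$ or $2\tau$. In both cases of Lemma \ref{SDparam} we now have $\gcd(\sigma,\tau)=1$. Since $n\mid4\sigma\tau$,
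\begin{equation}\label{div}
|T|^{k-1}=2\sigma nm\quad\text{divides}\quad 8\sigma^2\tau m .
\end{equation}
As $\tau$ divides $|T|$, it follows that $\tau^{k-2}\mid8m$. Recall from Lemma \ref{basic}(ii) that $m<t=2\tau-1$ and that $t-m$ divides $m^2-1$.

Suppose that $k\ge4$. Then $60^3\le v<(m+1)^5$ gives $m\ge11$, so $\tau\ge7$. From $\tau^2\mid8m$ we get $\tau<16$, and the only solution is $\tau=12$, $m=18$. But then $t-m=5$ does not divide $m^2-1=323$.

Hence $k=3$ and $m\ge5$. If $\tau\mid m$, then $m=\tau$, $s=2m+1$ and $n=4m$, so $r$ cannot divide both $s+1$ and $n$. Thus $\tau\nmid m$, which shows that $\tau$ is even and $\sigma$ is odd.

Suppose that $2\tau$ divides $|T|$. Then $\tau\mid2m$ by \eqref{div}, so $m$ is $\tau/2$ or $3\tau/2$. Accordingly $t-m$ is $3m-1$ or $m/3-1$, and in either case it divides $8$. This leaves $m\in\{6,9,15,27\}$, with $(s,t)=(41,7)$, $(49,11)$, $(71,19)$ or $(118,35)$. The values of $v$ are $12096$, $27000$, $97200$ and $491589$, and none of them is a square.

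Therefore $[T:C]=\tau$, $|C|$ is odd and $eh=2$. Suppose that $K\cap T_i\ne1$ for some $i$. Then $h=1$ and $e=2$, so $NG_\ell$ has index $2$ in $G$, and $G_\ell$ permutes the three factors transitively. By \eqref{slideK}, $K\le C^3$ has odd order and is transitive on the $s+1$ points of $\ell$. This is impossible, so $K\cap T_i=1$ for all $i$.

The group $K$ has order $\sigma|C|$ or $2\sigma|C|$, so it has a normal subgroup $K^+\ge C^*$ of odd order $\sigma|C|$. The index of $C$ in a projection of $K^+$ divides both $\sigma$ and $\tau$, so $K^+\le C^3$. Since $K\cap T_3=1$, we get $\sigma\le|C|$. Then $\tau^2|C|^2=v<8\sigma^2\tau$ gives $\tau<8$. As $4$ divides $|T|$, we have $[T:C]=\tau=4$, which is impossible for a nonabelian simple group.
\end{proof}

\begin{lemma}\label{SD}
If $G$ is line-transitive, then it does not have type SD.
\end{lemma}
\begin{proof}
We continue with the notation above, and put $w=|T|_2$. By Lemma \ref{SDtwo}, $s+1$ is a power of $2$, and is at least $4$. In both cases of Lemma \ref{SDparam} it follows that $|C|_2\ge hw/2$.

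For $i\ne j$, let $\mathcal B_{ij}$ be the partition of $\cP$ into the $|T|$ orbits of the product of the factors other than $T_i,T_j$. Let $Q$ be a Sylow $2$-subgroup of $K$ containing a Sylow $2$-subgroup of $C^*$. It is transitive on $x^K$, since this orbit has length a power of $2$. It acts on $\mathcal B_{ij}$ through its projection to $T_i\times T_j$, which has order at most $w^2$. In this projection, the stabilizer of the class of $x$ has order at least $|C|_2$. So $x^K$ meets at most $2w/h$ classes. The same holds for each orbit of $K$ on $\ell$, and hence
\begin{equation}\label{classes}
\text{every line meets at most $2w$ classes of $\mathcal B_{ij}$.}
\end{equation}
If $K\cap T_i\ne1$, then by \eqref{slideK} the projection has order at most $|C|_2\,w$, and $\ell$ meets at most $w$ classes.

Since $|T|\ge15w$, Lemma \ref{partition} and \eqref{classes} give $\mu\le30w/13$. If $k\ge4$, then $|T|^3\le v<\mu^5<66w^5$. This is false for $\mathrm A_5$ and $\PSL(2,7)$, and it contradicts Lemma \ref{simple}(i) for the other simple groups.

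So $k=3$, and $|T|<(s+1)^2$ by Lemma \ref{basic}(i). For $\{i,j,l\}=\{1,2,3\}$, the classes of $\mathcal B_{ij}$ are the orbits of $T_l$. Each meets $\ell$ in at most $|K\cap T_l|$ points, by Lemma \ref{sliding}(i).

Suppose that $K\cap T_l=1$ for all $l$. Then $s+1\le2w$ and $|T|<4w^2$. By Lemma \ref{simple}(i), $(T,s)$ is $(\mathrm A_5,7)$ or $(\PSL(2,7),15)$. In neither case does $s$ divide $v-1=|T|^2-1$, as it must.

Hence some $K\cap T_i$ is nontrivial. Let $q$ be the least of the three numbers $|K\cap T_l|$; it does not depend on $\ell$. We may choose $l\ne i$ attaining this minimum, with $K\cap T_i\neq1$, and so $s+1\le qw$. If $q=1$, then $|T|<w^2$. If $q>1$, then Lemma \ref{sliding}(ii), applied to $T_1$ and all the lines through $x$, gives
\[
|T|\ge q\big(1+t(q-1)\big)\ge\tfrac12q^2(t+1).
\]
Then $|T|^2<(s+1)^2(t+1)\le2w^2|T|$. Both conclusions contradict Lemma \ref{simple}(i).
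\end{proof}

We can now assemble the proof. Let $G$ be point-primitive and line-transitive. The types HS and HC do not occur by \cite{BPP17}, and the types PA, CD, TW and SD do not occur by Lemmas \ref{PAfinal}, \ref{TW} and \ref{SD}. So $G$ is almost simple or affine. By \cite[Corollary 1.5]{BGPP}, a finite thick generalized quadrangle with a point-primitive, line-transitive group that has a point-regular abelian normal subgroup is the quadrangle of order $(3,5)$ or the Lunelli--Sce quadrangle. This proves Theorem \ref{main}.

\end{document}
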